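\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\wh}{\widehat}
\newcommand{\til}{\widetilde}
\newcommand{\inv}{^{-1}}
\newcommand{\p}{\varphi}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\cont}{\mathfrak c}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Large Ellis Groups are Not Free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the maximal subgroup of the minimal ideal of the Stone--\v Cech compactification of a countable free semigroup, or of a countably infinite group, is not free, even modulo a countable normal subgroup. In fact, it splits over no countable subgroup. The same holds for the group of ultrafilters lying over the profinite group of any irreducible shift, in contrast with the theorem of Costa and Steinberg for sofic shifts. These results follow from a theorem on all Ellis groups of compact metric spaces having more than continuum many elements, and this bound is sharp. Under the continuum hypothesis we also obtain an analogue for Ellis groups of Dudley's automatic continuity theorem.
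\end{abstract}
\maketitle

\section{Introduction}

A free semigroup $A^+$ has no subgroups, but its compactifications have large ones, and one would like to know how much freeness they inherit. For the profinite completion $\wh{A^+}$ the question was put by Margolis in 1997. Rhodes and Steinberg showed that all closed subgroups are projective~\cite{RS}, and Steinberg showed that the maximal subgroup of the minimal ideal is a free profinite group~\cite{St}. Almeida attached a maximal subgroup $G(\mathscr X)$ of $\wh{A^+}$ to every irreducible shift $\mathscr X$~\cite{Al}, and Costa and Steinberg proved that it is free profinite whenever $\mathscr X$ is sofic~\cite{CS}. For minimal shifts both free and non-free groups occur; see~\cite{AC,ACG}.

The space $\wh{A^+}$ is the Stone dual of the algebra of rational languages. The dual of the algebra of all languages is the Stone--\v Cech compactification $\beta A^+$, which for a one-letter alphabet is the semigroup $\beta\NN$ of Ramsey theory. The maximal subgroup of the minimal ideal of $\beta S$ is a basic object of topological dynamics: if $S$ is a group, it is the automorphism group of the universal minimal $S$-flow.

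The classical results on this group point towards freeness. Hindman and Pym found in it a free group of rank $2^{\cont}$ when $S=\NN$~\cite{HP}, where $\cont=2^{\aleph_0}$. The same was proved for all countably infinite groups by Zelenyuk and Zelenyuk~\cite{ZZ}; see also~\cite{GTWZ} for minimal flows with many automorphisms. By a theorem of Zelenyuk, the group is torsion-free when $S=\NN$~\cite{Ze}. In that case it has an infinite cyclic central subgroup, so the right form of Margolis's question is whether it is free modulo that subgroup.

In this paper we show that the answer is no. Say that a group \emph{splits over} a subgroup $C$ if it is an amalgamated product $Q_1\ast_CQ_2$ with $Q_1\neq C\neq Q_2$, or an HNN extension with associated subgroup $C$. Non-trivial free groups and proper free products split over the trivial subgroup.

\begin{Thm}\label{intro}
Let $S$ be a free semigroup on a finite or countable non-empty alphabet, or a countably infinite group, and let $G$ be the maximal subgroup of the minimal ideal of $\beta S$. Then $G$ does not split over any countable subgroup, and no quotient of $G$ by a countable normal subgroup is free. If $S$ is a free semigroup, then moreover the abelianization of $G$ is not free abelian.
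\end{Thm}

In particular, the group of $\beta\NN$ is not the product of $\ZZ$ and a free group. We obtain the same conclusions for the maximal subgroup of $\beta A^+$ lying over $G(\mathscr X)$, for every irreducible shift $\mathscr X$. All of this follows from Theorem~\ref{main}, which concerns an arbitrary pointwise closed semigroup of self-maps of a compact metric space, such as the enveloping semigroup of a dynamical system. If the maximal subgroup of its minimal ideal has more than $\cont$ elements, then that group splits over no countable subgroup. These results use no set-theoretic hypothesis beyond ZFC.

The closest earlier work concerns topological groups. Dudley proved that homomorphisms from locally compact or completely metrizable groups to free groups are continuous~\cite{Du}, and there are versions for actions on trees and for free products~\cite{Alp,Sl}. The basic device goes back to Higman~\cite{Hi}: a system of equations such as $y_n=b_ny_{n+1}^{k_n}$ is solved by passing to a limit, whereas in a free group the lengths of the $y_n$ would have to decrease forever. That limit is not available here, because multiplication is continuous in only one variable. We use instead $\aleph_1$ such systems, linked by extra unknowns along a ladder system, as in the constructions of almost free abelian groups in~\cite{EM}. Every countable part of the resulting system can be solved in any group. Our main point is that in an Ellis group these partial solutions can be amalgamated.

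Section~\ref{s:maps} isolates the properties of Ellis groups that we need. Section~\ref{s:shifts} lifts the groups $G(\mathscr X)$ to $\beta A^+$ and shows that the lifts are large. Section~\ref{s:ladder} introduces the equations and shows that they cannot all be solved in a group that splits. The main theorem is stated in Section~\ref{s:main} and reduced to an extension lemma, which is proved in Section~\ref{s:proof}. The last section, the only one to assume the continuum hypothesis, treats arbitrary homomorphisms to free groups.

\section{Semigroups of maps and ultrafilters}\label{s:maps}

Our reference for compact semigroups is~\cite{HS}. Let $T$ be a non-empty compact Hausdorff space with an associative product such that all the maps $p\mapsto pq$ are continuous. Then $T$ has a minimal ideal, which contains idempotents; these are called \emph{minimal}. An idempotent $e$ is minimal if and only if $eTe$ is a group. This group is then the maximal subgroup at $e$, and up to isomorphism it does not depend on $e$.

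\begin{Def}[Ellis group]
A \emph{compact semigroup of maps} is a non-empty subsemigroup $T$ of $X^X$ that is closed in the product topology, where $X$ is a compact metrizable space. Its \emph{Ellis group} is $G=eTe$, where $e$ is a minimal idempotent of $T$.
\end{Def}

The elements of $T$ need not be continuous. Put $\Omega=eX$. Then $G$ acts on $\Omega$ by permutations, and the action is faithful because $g=ge$ for $g\in G$. For $D\subseteq\Omega$, put
\[T_D=\{p\in T\mid px=x\text{ for all }x\in D\},\qquad G_D=G\cap T_D.\]
Note that $T_D$ is a closed subsemigroup containing $e$ and that $eT_De=G_D$. Hence $G_D$ is the Ellis group of $T_D$. We call $D$ a \emph{base} if $G_D$ is trivial. If $D$ is countable, then
\begin{equation}\label{index}
[G:G_D]\leq|\Omega^D|\leq\cont.
\end{equation}
So an Ellis group with more than $\cont$ elements has no countable base. We write $\TT$ for the circle group.

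\begin{Lemma}\label{basic}
Let $T$ be a compact semigroup of maps and let $D\subseteq\Omega$.
\begin{enumerate}
\item If a map $f\colon D\to\Omega$ agrees on each finite subset of $D$ with an element of $G$, then it agrees on all of $D$ with an element of $G$.
\item For each finite tuple $z\in\Omega^m$ there is a countable $D_0\subseteq D$ such that $G_{D_0}z=G_Dz$.
\item Each continuous homomorphism $\chi\colon T\to\TT$ is trivial on $G_{D'}$ for some countable $D'\subseteq\Omega$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), compactness gives $p\in T$ with $px=f(x)$ for all $x\in D$. Since $e$ fixes $\Omega$ pointwise, $epe\in G$ has the same property.

For (2), the sets $T_Fz$, with $F\subseteq D$ finite, are closed in $X^m$, and by compactness of $T$ their intersection is $T_Dz$. As $X^m$ is second countable, countably many of them have the same intersection. If $D_0$ is the union of the corresponding sets $F$, then $T_{D_0}z=T_Dz$. Applying $e$ and using $z=ez$, we get $G_{D_0}z=G_Dz$.

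For (3), note that $\chi(e)=1$. For each $n\geq1$ there is a finite set $F_n\subseteq X$ such that $|\chi(p)-1|<1/n$ whenever $p$ agrees with $e$ on $F_n$. Put $D'=\bigcup_neF_n$. If $g\in G_{D'}$ and $x\in F_n$, then $gx=gex=ex$. Thus $\chi(g)=1$.
\end{proof}

Let $S$ be a countable discrete semigroup. We view $\beta S$ as the space of ultrafilters on $S$, with product $pq=\lim_{s\to p}\lim_{t\to q}st$. Every homomorphism from $S$ to a compact topological semigroup extends to a continuous homomorphism on $\beta S$.

Let $S^1$ be $S$ with an identity adjoined, and let $S$ act on $X=\{0,1\}^{S^1}$ by $(sx)(t)=x(ts)$. Setting $px=\lim_{s\to p}sx$ defines a continuous homomorphism $\beta S\to X^X$. It is injective: if $x$ is the characteristic function of $P\subseteq S$, then $(px)(1)=1$ exactly when $P\in p$. Thus $\beta S$ and all its non-empty closed subsemigroups are compact semigroups of maps.

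\section{Lifting the group of a shift}\label{s:shifts}

Let $A$ be a finite alphabet and let $\pi\colon\beta A^+\to\wh{A^+}$ be the continuous surjective homomorphism extending the identity of $A^+$. Let $f$ be an idempotent of $\wh{A^+}$, with maximal subgroup $H_f$. Since $H_f$ is closed and $\wh{A^+}$ is metrizable, $T=\pi\inv(H_f)$ is a closed $G_\delta$ subsemigroup of $\beta A^+$. Choose a minimal idempotent $e$ of $T$ and put $\til H_f=eTe$.

\begin{Lemma}\label{lift}
The group $\til H_f$ is a maximal subgroup of $\beta A^+$, and $\pi(\til H_f)=H_f$. If $f$ lies in the minimal ideal of $\wh{A^+}$, then $\til H_f$ lies in the minimal ideal of $\beta A^+$.
\end{Lemma}
\begin{proof}
We have $\pi(e)=f$, so $\pi(eTe)=fH_ff=H_f$. The maximal subgroup of $\beta A^+$ at $e$ maps into $H_f$. Hence it lies in $T$ and equals $eTe$. Finally, $\pi$ maps the minimal ideal $I$ of $\beta A^+$ onto the minimal ideal of $\wh{A^+}$. If $f$ belongs to the latter, then $T\cap I$ is a non-empty ideal of $T$, and so contains $e$.
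\end{proof}

If $\mathscr X\subseteq A^{\ZZ}$ is an irreducible shift, then the closure of its language in $\wh{A^+}$ contains a unique minimal $\mathscr J$-class $J(\mathscr X)$, and $G(\mathscr X)$ is by definition $H_f$ for an idempotent $f\in J(\mathscr X)$; see~\cite{Al,CS}. Having chosen $f$, we write $\til G(\mathscr X)$ for $\til H_f$. For the full shift this is the maximal subgroup of the minimal ideal of $\beta A^+$.

\begin{Prop}\label{characters}
Let $S$ be a countable free semigroup and let $T$ be a non-empty closed $G_\delta$ subsemigroup of $\beta S$, with Ellis group $G$. Then, for every countable $D\subseteq\Omega$, some continuous homomorphism $T\to\TT$ is non-trivial on $G_D$. In particular, $G$ has no countable base.
\end{Prop}
\begin{proof}
Points of $X$ are $G_\delta$ sets and $D$ is countable, so $T_D$ is a $G_\delta$ subset of $\beta S$. It contains $e$. Hence there are non-empty sets $P_1\supseteq P_2\supseteq\cdots$ of words whose closures in $\beta S$ have intersection contained in $T_D$. Choose $u_n\in P_n$. As $|u_n|\geq1$, we have
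\[\int_0^1\exp(2\pi i\theta|u_n|)\,d\theta=0\]
for all $n$. By dominated convergence there is a $\theta$ for which the integrand does not tend to $1$.

Let $\chi\colon\beta S\to\TT$ extend the homomorphism $u\mapsto\exp(2\pi i\theta|u|)$. Along some subsequence, $\chi(u_n)$ tends to a limit $\zeta\neq1$. A cluster point $p\in\beta S$ of that subsequence lies in $T_D$. Then $epe\in G_D$ and $\chi(epe)=\zeta$.
\end{proof}

\section{Ladder equations}\label{s:ladder}

We use the standard facts on closed unbounded and stationary subsets of $\omega_1$, for which see~\cite{Je}.

\begin{Def}[Ladder system]
A \emph{ladder system} is a set $E$ of countable limit ordinals such that $\omega_1\setminus E$ is stationary, together with a strictly increasing sequence $\eta_\delta(0)<\eta_\delta(1)<\cdots$ with supremum $\delta$, for each $\delta\in E$.
\end{Def}

Notice that we require the complement of $E$ to be stationary. Since the countable limit ordinals can be divided into two stationary sets, there are ladder systems in which $E$ is stationary as well.

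Let $Q$ be a group and $b=(b_\alpha)_{\alpha<\omega_1}$ a sequence in $Q$. Let $w(y)$ be a group word in one variable, with coefficients in $Q$, such that $w(1)=1$. We denote by $\Sigma(E,b,w)$ the system of equations
\begin{equation}\label{system}
y_{\delta,n}=b_\delta\,a_{\eta_\delta(n)}\,w(y_{\delta,n+1})\qquad(\delta\in E,\ n<\omega)
\end{equation}
in the unknowns $a_\alpha$ (for $\alpha<\omega_1$) and $y_{\delta,n}$. To show that such a system has no solution, we need length functions that do not see the $a_\alpha$. We write $[y,g]=ygy\inv g\inv$. The auxiliary tree in the next proof is the skeleton of a transverse covering, in the sense of Guirardel~\cite{Gu}.

\begin{Lemma}\label{lengths}
Suppose that $Q$ splits over a countable subgroup or is free abelian. Then there are a family $\mathscr K$ of countable subgroups of $Q$, functions $L$ and $\ell_K$ (for $K\in\mathscr K$) from $Q$ to the non-negative integers, and words $w_k$ (for $k\geq1$) such that:
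\begin{enumerate}
\item every countable subset of $Q$ lies in a member of $\mathscr K$, and $\mathscr K$ is closed under unions of countable chains;
\item $\ell_K(qr)\leq\ell_K(q)+\ell_K(r)$ and $\ell_K(q\inv)=\ell_K(q)$, and $\ell_K(q)=0$ if and only if $q\in K$;
\item $\ell_K\leq L$ for all $K\in\mathscr K$;
\item $\ell_K(w_k(q))=2k\,\ell_K(q)$ for all $q\in Q$.
\end{enumerate}
In the first case one can take $w_k(y)=[y,g]^k$ for a fixed $g\in Q$, and in the second $w_k(y)=y^{2k}$.
\end{Lemma}
\begin{proof}
If $Q$ is free abelian, fix a basis and let $\mathscr K$ consist of the subgroups generated by its countable subsets. Let $L(q)$ be the sum of the absolute values of the coordinates of $q$, and let $\ell_K(q)$ be the same sum taken over the basis elements outside $K$. All four properties are clear.

Now suppose that $Q$ splits over a countable subgroup $C$, and let $\Theta$ be the Bass--Serre tree~\cite{Se}. The group $Q$ acts transitively on the edges of $\Theta$, some edge $\varepsilon$ has stabilizer $C$, and some $g\in Q$ fixes no vertex. Let $\mathscr K$ consist of the countable subgroups $K$ that contain $C$ and $g$ and for which the edges in $K\varepsilon$ form a connected subgraph $\Theta_K$.

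This family is closed under unions of countable chains. Given a countable subgroup $K_0$ containing $C$ and $g$, the subtree spanned by $K_0\varepsilon$ is countable, so its edges lie in $K_1\varepsilon$ for some countable subgroup $K_1\supseteq K_0$. Repeating this step and taking the union gives a member of $\mathscr K$. This proves (1).

Fix $K\in\mathscr K$. Since $C\subseteq K$, each edge of $\Theta$ lies in $q\Theta_K$ for exactly one coset $qK$. Let $\Gamma$ be the bipartite graph whose vertices are the cosets $qK$ and the vertices of $\Theta$, with $qK$ joined to each vertex of $q\Theta_K$. It is connected. A cycle in $\Gamma$ would give a closed path in $\Theta$ made of non-trivial geodesics lying in pairwise edge-disjoint subtrees. Such a path has no backtracking, which is impossible. So $\Gamma$ is a tree on which $Q$ acts. Let $o$ be its vertex $K$ and put
\[\ell_K(q)=\tfrac12d_\Gamma(o,qo).\]
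Then (2) is immediate. Property (3) holds if $L(q)$ is the least $m$ for which there are edges $\varepsilon=\varepsilon_0,\varepsilon_1,\ldots,\varepsilon_m=q\varepsilon$ of $\Theta$, consecutive ones sharing a vertex.

For (4) we may assume that $q\notin K$. Write
\[[q,g]^k=q_1g_1q_2g_2\cdots q_{2k}g_{2k},\]
where $(q_i,g_i)$ is $(q,g)$ for odd $i$ and $(q\inv,g\inv)$ for even $i$. Put $o_0=o$ and $o_i=q_1g_1\cdots q_ig_io$. Each segment $[o_{i-1},o_i]$ of $\Gamma$ has length $2\ell_K(q)$. For $1\leq i<2k$, the element $(q_1g_1\cdots g_{i-1}q_i)\inv$ carries $o_{i-1}$, $o_i$, $o_{i+1}$ to
\[q_i\inv o,\qquad o,\qquad g_iq_i\inv o.\]
Now $g_i$ fixes $o$, but it fixes no neighbor of $o$, as these are vertices of $\Theta$. Hence the two segments meeting at $o_i$ leave it along different edges. The concatenation of the $2k$ segments is therefore a geodesic, which proves (4).
\end{proof}

\begin{Prop}\label{unsolvable}
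Suppose that $Q$ splits over a countable subgroup or is free abelian. Let $E$ be a stationary ladder system and let $b$ be a sequence of pairwise distinct elements of $Q$. Then, for one of the words $w_k$ of Lemma~\ref{lengths}, the system $\Sigma(E,b,w_k)$ has no solution in $Q$.
\end{Prop}
\begin{proof}
A countable union of non-stationary sets is non-stationary, so there is $k\geq2$ such that $E'=\{\delta\in E\mid L(b_\delta)\leq k\}$ is stationary. Suppose that elements $a_\alpha,y_{\delta,n}$ of $Q$ solve $\Sigma(E,b,w_k)$.

By Lemma~\ref{lengths}(1) there is an increasing chain $(K_\alpha)_{\alpha<\omega_1}$ in $\mathscr K$, with unions taken at limit ordinals, such that $a_\alpha\in K_{\alpha+1}$. Each $K_\alpha$ contains $b_\gamma$ for only countably many $\gamma$. Hence the limit ordinals $\delta$ satisfying
\[\{\gamma\mid b_\gamma\in K_\alpha\}\subseteq\delta\quad\text{for all }\alpha<\delta\]
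form a closed unbounded set. Choose such a $\delta$ in $E'$ and put $K=K_\delta$. Then $b_\delta\notin K$, whereas $a_{\eta_\delta(n)}\in K$ for all $n$.

Put $l_n=\ell_K(y_{\delta,n})$. If $l_{n+1}=0$, then \eqref{system} gives $y_{\delta,n}\in b_\delta K$, and so $l_n>0$. If $l_{n+1}\geq1$, then \eqref{system} gives
\[l_n\geq2k\,l_{n+1}-\ell_K(b_\delta)\geq2k\,l_{n+1}-k>l_{n+1}.\]
Thus $l_0>l_1>l_2>\cdots$, a contradiction.
\end{proof}

\section{The main theorem and a reduction}\label{s:main}

For the rest of the paper, $T$ is a compact semigroup of maps with Ellis group $G$, acting on $\Omega$ as in Section~\ref{s:maps}.

\begin{Thm}\label{main}
Suppose that $G$ has no countable base, as is the case if $|G|>\cont$.
\begin{enumerate}
\item If $N$ is a countable normal subgroup of $G$, possibly trivial, then $G/N$ does not split over a countable subgroup. In particular, it is neither free nor a proper free product.
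\item Every subset of $G$ of cardinality at most $\aleph_1$ lies in a subgroup of cardinality $\aleph_1$ that does not split over a countable subgroup.
\item Suppose moreover that, for each countable $D\subseteq\Omega$, some continuous homomorphism $T\to\TT$ is non-trivial on $G_D$. Then $G/[G,G]$ is not free abelian.
\end{enumerate}
\end{Thm}

A sequence $(b_\alpha)_{\alpha<\omega_1}$ in $G$ is \emph{null} if each point of $\Omega$ is fixed by $b_\alpha$ for all but countably many $\alpha$. Uncountable subsequences of a null sequence are null. We shall solve the systems \eqref{system} for null sequences by enlarging, step by step, the part of $\Omega$ on which the equations hold.

The \emph{level} of the unknown $a_\alpha$ is $\alpha$, and that of $y_{\delta,n}$ is $\eta_\delta(n)$.

\begin{Def}[Partial solution]
Let $D\subseteq\Omega$ be invariant under the group generated by the $b_\alpha$ and the coefficients of $w$. A \emph{partial solution} of $\Sigma(E,b,w)$ on $D$ assigns a permutation $\sigma_v$ of $D$ to each unknown $v$ in such a way that:
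\begin{enumerate}
\item[(S1)] each $\sigma_v$ is the restriction of an element of $G$;
\item[(S2)] the equations \eqref{system} hold as equalities of permutations of $D$;
\item[(S3)] for each $x\in D$ there is $\alpha<\omega_1$ such that $\sigma_vx=x$ for all $v$ of level at least $\alpha$.
\end{enumerate}
\end{Def}

The following lemma will be proved in Section~\ref{s:proof}.

\begin{Lemma}\label{technical}
Let $E$ be a ladder system, $b$ a null sequence in $G$, and $w$ a word with coefficients in $G$ such that $w(1)=1$. Then every partial solution of $\Sigma(E,b,w)$ extends to a partial solution on $\Omega$.
\end{Lemma}

Taking $D=\emptyset$ and recalling that $G$ acts faithfully on $\Omega$, we see that each such system has a solution in $G$.

\begin{Cor}\label{fewvalues}
Let $\p\colon G\to Q$ be a surjective homomorphism, where $Q$ splits over a countable subgroup or is free abelian. Then $\p$ takes only countably many values on each null sequence.
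\end{Cor}
\begin{proof}
Otherwise, passing to a subsequence, we obtain a null sequence $b$ with pairwise distinct images. Fix a stationary ladder system $E$. Proposition~\ref{unsolvable} gives a word $w_k$ for which $\Sigma(E,\p(b),w_k)$ has no solution in $Q$. Lift the coefficient $g$ of $w_k$, if it has one, to $G$. The resulting word $w$ still satisfies $w(1)=1$, so $\Sigma(E,b,w)$ has a solution in $G$. Applying $\p$ to this solution gives a contradiction.
\end{proof}

The same lemma, applied to a system with no equations, supplies the null sequences.

\begin{Lemma}\label{nullexist}
If $G$ has no countable base, then it contains a null sequence of pairwise distinct elements. Under the hypothesis of Theorem~\ref{main}(3), these can be taken pairwise distinct modulo $[G,G]$.
\end{Lemma}
\begin{proof}
We define recursively countable sets $D_\alpha\subseteq\Omega$ and elements $s_\alpha\in G_{D_\alpha}$, for $\alpha<\omega_1$. Start with $D_0=\emptyset$ and take unions at limit ordinals. Given $D_\alpha$, choose $1\neq s_\alpha\in G_{D_\alpha}$. Let $D_{\alpha+1}$ be a countable set that contains $D_\alpha$ and a point moved by $s_\alpha$, and that is invariant under $\langle s_\gamma\mid\gamma\leq\alpha\rangle$.

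The set $D=\bigcup_\alpha D_\alpha$ is invariant under every $s_\alpha$, and each of its points is fixed by all $s_\alpha$ with $\alpha$ large enough. So the restrictions $s_\alpha|_D$ form a partial solution of the system with $E=\emptyset$, with all $b_\alpha=1$ and with $w(y)=y$. By Lemma~\ref{technical} and (S3), there is a null sequence $(t_\alpha)$ in $G$ with $t_\alpha|_D=s_\alpha|_D$. If $\alpha<\gamma$, then $t_\gamma$ fixes $D_{\alpha+1}$ pointwise and $t_\alpha$ does not. Thus the $t_\alpha$ are distinct.

For the second statement, choose $s_\alpha$ together with a continuous homomorphism $\chi_\alpha\colon T\to\TT$ such that $\chi_\alpha(s_\alpha)\neq1$. By Lemma~\ref{basic}(3) we may take $D_{\alpha+1}$ so large that $\chi_\alpha$ is trivial on $G_{D_{\alpha+1}}$. Then $\chi_\alpha(t_\alpha)=\chi_\alpha(s_\alpha)\neq1$, whereas $\chi_\alpha(t_\gamma)=1$ for all $\gamma>\alpha$.
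\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $b$ be a null sequence as in Lemma~\ref{nullexist}. It has uncountable image in $G/N$, so Corollary~\ref{fewvalues} gives (1). Under the hypothesis of (3) it has uncountable image in $G/[G,G]$, and the same corollary gives (3).

For (2), fix a stationary ladder system $E$ and let $Q_0$ be generated by the given subset and the $b_\alpha$. Let $Q_{i+1}$ be generated by $Q_i$ and one solution in $G$ of each system $\Sigma(E,b,[y,g]^k)$ with $g\in Q_i$ and $k\geq1$. The union of the $Q_i$ has cardinality $\aleph_1$, and by Proposition~\ref{unsolvable} it does not split over a countable subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
If $S$ is a free semigroup, apply Proposition~\ref{characters} and Theorem~\ref{main} to $T=\beta S$. If $S$ is a countably infinite group, then by~\cite{ZZ} the minimal ideal of $\beta S$ contains a free group of rank $2^{\cont}$. Hence $|G|>\cont$, and Theorem~\ref{main}(1) applies.
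\end{proof}

Proposition~\ref{characters} applies equally to the semigroups $\pi\inv(H_f)$, and so we have the following.

\begin{Cor}
For every idempotent $f$ of $\wh{A^+}$, the group $\til H_f$ splits over no countable subgroup, is not free modulo any countable normal subgroup, and has non-free abelianization. In particular, this holds for $\til G(\mathscr X)$, for every irreducible shift $\mathscr X$.
\end{Cor}

We finish the section by showing that the bound $\cont$ is sharp.

\begin{Cor}
A free group is the Ellis group of a compact semigroup of maps if and only if its rank is at most $\cont$.
\end{Cor}
\begin{proof}
Necessity follows from Theorem~\ref{main}. Conversely, a free group $F$ of rank at most $\cont$ embeds in the compact group $X=\mathrm{SO}(3)$. The maps $p\colon X\to X$ with $p(xu)=p(x)u$ for all $x\in X$ and $u\in F$ form a closed subsemigroup $T$ of $X^X$. Choose a set $R\ni1$ of representatives for the cosets $xF$, and define $e(ru)=u$ for $r\in R$ and $u\in F$. Then $e$ is an idempotent of $T$, and $eTe$ consists of the maps $x\mapsto u\,e(x)$ with $u\in F$. This is a group isomorphic to $F$, so $e$ is minimal.
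\end{proof}

\section{The proof of Lemma~\ref{technical}}\label{s:proof}

Order partial solutions by extension. The union of a chain of partial solutions is again one: (S2) and (S3) are checked one point at a time, and (S1) follows from Lemma~\ref{basic}(1). By Zorn's lemma it therefore suffices to extend a partial solution $\sigma$ on $D$ to a set containing a prescribed point $x_0\in\Omega$. We shall solve the system on a countable set $Y$ containing $x_0$ and then glue the two solutions.

\subsection{Choice of a countable set}
Regard $G$ as a set of permutations of $\Omega$, and code the unknowns by their indices. Let $\mathscr N$ be a countable elementary submodel of $H(\theta)$, for a large regular cardinal $\theta$, having as elements $\Omega$, $G$, $D$, $\sigma$, $x_0$, $b$, the ladder system and the coefficients of $w$. Then $\mu=\mathscr N\cap\omega_1$ is a countable limit ordinal, and the ordinals obtained in this way include a closed unbounded set~\cite{Je}. Since $\omega_1\setminus E$ is stationary, we may assume that
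\[\mu\notin E.\]
Recall that every countable element of $\mathscr N$ is a subset of $\mathscr N$.

Put $Y=\Omega\cap\mathscr N$ and $H=G\cap\mathscr N$. Then $H$ is a subgroup of $G$ that leaves $Y$ invariant. It contains the coefficients of $w$ and the $b_\gamma$ with $\gamma<\mu$.

\begin{Lemma}\label{reflect}
The following hold.
\begin{enumerate}
\item If $\gamma\geq\mu$, then $b_\gamma$ fixes $Y$ pointwise.
\item If $v$ has level at least $\mu$, then $\sigma_v$ fixes $D\cap Y$ pointwise.
\item If $v=a_\gamma$ or $v=y_{\gamma,n}$ with $\gamma<\mu$, then $\sigma_v$ is the restriction to $D$ of an element of $H$.
\item For every finite tuple $z$ from $Y$, we have $G_{D\cap Y}z=G_Dz$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $x\in Y$, the countable set $\{\gamma\mid b_\gamma x\neq x\}$ belongs to $\mathscr N$ and so is contained in $\mu$. This gives (1). For $x\in D\cap Y$, the least ordinal $\alpha$ as in (S3) belongs to $\mathscr N$ and so is less than $\mu$. This gives (2). In (3) we have $\sigma_v\in\mathscr N$, and the claim follows from (S1) by elementarity. In (4) the set $D_0$ of Lemma~\ref{basic}(2) can be chosen in $\mathscr N$. Then $D_0\subseteq D\cap Y$, and so $G_Dz\subseteq G_{D\cap Y}z\subseteq G_{D_0}z=G_Dz$.
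\end{proof}

In particular, $Y$ is invariant under the group generated by all the $b_\gamma$ and the coefficients of $w$.

\subsection{A solution on the countable set}

\begin{Prop}\label{onY}
There are elements $t(v)\in H$, one for each unknown $v$, whose restrictions to $Y$ form a partial solution and such that $t(v)$ agrees with $\sigma_v$ on $D\cap Y$.
\end{Prop}
\begin{proof}
As $\mu\notin E$, the unknowns fall into three classes.

The first class consists of the $a_\gamma$ and the $y_{\gamma,n}$ with $\gamma<\mu$. Two distinct ladders have only finitely many terms in common, and $E\cap\mu$ is countable. Hence we can choose integers $m_\gamma$, for $\gamma\in E\cap\mu$, such that the tails $\{\eta_\gamma(n)\mid n\geq m_\gamma\}$ are pairwise disjoint. If $v=y_{\gamma,n}$ with $n\geq m_\gamma$, or if $v=a_\alpha$ with $\alpha<\mu$ lying in no tail, use Lemma~\ref{reflect}(3) to choose $t(v)\in H$ restricting to $\sigma_v$ on $D$. For $n\geq m_\gamma$ put
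\[t(a_{\eta_\gamma(n)})=b_\gamma\inv\,t(y_{\gamma,n})\,w(t(y_{\gamma,n+1}))\inv.\]
This is unambiguous because the tails are disjoint. Now $t(a_\alpha)$ is defined for all $\alpha<\mu$, and for $n<m_\gamma$ we put, by descending recursion,
\[t(y_{\gamma,n})=b_\gamma\,t(a_{\eta_\gamma(n)})\,w(t(y_{\gamma,n+1})).\]
All these elements lie in $H$, and they satisfy in $G$ the equations indexed by $\gamma<\mu$. They leave $D$ invariant, and since $\sigma$ satisfies the same equations on $D$, each $t(v)$ restricts to $\sigma_v$.

The second class consists of the unknowns of level at least $\mu$. For these put $t(v)=1$. This agrees with $\sigma_v$ on $D\cap Y$ by Lemma~\ref{reflect}(2).

The third class consists of the $y_{\gamma,n}$ with $\gamma>\mu$ and $\eta_\gamma(n)<\mu$. For each $\gamma$ there are only finitely many such $n$, so we may put, by descending recursion,
\[t(y_{\gamma,n})=t(a_{\eta_\gamma(n)})\,w(t(y_{\gamma,n+1}))\in H.\]
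We check by descending induction that $t(y_{\gamma,n})$ maps $D\cap Y$ onto itself and agrees there with $\sigma_{y_{\gamma,n}}$. The corresponding statement holds for $a_{\eta_\gamma(n)}$, which is in the first class, and for $y_{\gamma,n+1}$, which is in the second class or is covered by the induction. The coefficients of $w$ leave $D\cap Y$ invariant, and $b_\gamma$ fixes it pointwise by Lemma~\ref{reflect}(1). The claim now follows from the equation for $\sigma_{y_{\gamma,n}}$.

It remains to verify on $Y$ the equations indexed by $\gamma>\mu$. Here $b_\gamma$ acts trivially on $Y$. If $\eta_\gamma(n)<\mu$, the equation holds by construction. If $\eta_\gamma(n)\geq\mu$, then all three unknowns in it have the value $1$, and it holds because $w(1)=1$. Finally, (S3) holds with $\alpha=\mu$.
\end{proof}

\subsection{Gluing}
By Proposition~\ref{onY}, for each unknown $v$ there is a map $\tau_v\colon D\cup Y\to\Omega$ equal to $\sigma_v$ on $D$ and to $t(v)$ on $Y$. We claim that it is the restriction of an element of $G$.

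Choose $s\in G$ restricting to $\sigma_v$. Then $s\inv t(v)\in G_{D\cap Y}$. Given a finite tuple $z$ from $Y$, Lemma~\ref{reflect}(4) provides $h\in G_D$ with $hz=s\inv t(v)z$. The element $sh$ agrees with $\tau_v$ on $D$ and on $z$. The claim now follows from Lemma~\ref{basic}(1).

In particular, $\tau_v$ is injective. It maps each of $D$ and $Y$ onto itself, so it is a permutation of $D\cup Y$. Conditions (S2) and (S3) hold on $D$ and on $Y$, and hence on their union. Thus $\tau$ is a partial solution that extends $\sigma$ and whose domain contains $x_0$. This proves Lemma~\ref{technical}, and with it the results of Section~\ref{s:main}.\qed

\section{Homomorphisms to free groups}\label{s:ch}

Corollary~\ref{fewvalues} says nothing about homomorphisms with countable image. We can treat these using the weak diamond principle of Devlin and Shelah~\cite{DS}; see also~\cite[Chapter~VI]{EM}.

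Call $E\subseteq\omega_1$ \emph{small} if there is a map $\Phi\colon\bigcup_{\delta<\omega_1}\ZZ^\delta\to\{0,1\}$ with the following property: for every $h\colon\omega_1\to\{0,1\}$ there is $u\colon\omega_1\to\ZZ$ such that $\{\delta\in E\mid\Phi(u|_\delta)=h(\delta)\}$ is not stationary. Devlin and Shelah proved that if $2^{\aleph_0}<2^{\aleph_1}$, then the small sets form a proper ideal containing the non-stationary sets. (They use $\{0,1\}$-valued functions $u$. The two forms are equivalent, since one can code $u(\alpha)$ on the interval $[\omega\cdot\alpha,\omega\cdot\alpha+\omega)$, and $\omega\cdot\delta=\delta$ on a closed unbounded set.) Dividing the countable limit ordinals into two stationary sets, we obtain a ladder system $E$ that is not small.

\begin{Prop}\label{sequential}
Assume that $2^{\aleph_0}<2^{\aleph_1}$. Then a homomorphism from $G$ to a free abelian group vanishes on all but countably many terms of each null sequence.
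\end{Prop}
\begin{proof}
Suppose not. Subgroups of free abelian groups are free abelian, so by Corollary~\ref{fewvalues} the homomorphism has a constant non-zero value on an uncountable subsequence. Composing with a coordinate projection, we obtain a homomorphism $\psi\colon G\to\ZZ$ and a null sequence $b$ with $\psi(b_\alpha)=m\neq0$ for all $\alpha$. Put $k=|m|+2$ and let $E$ be a ladder system that is not small.

For $\delta\in E$, $u\in\ZZ^\delta$ and $i\in\{0,1\}$, consider the equations
\begin{equation}\label{abelian}
z_n=im+u(\eta_\delta(n))+kz_{n+1}\qquad(n<\omega).
\end{equation}
They have an integer solution for at most one value of $i$. Indeed, the difference of solutions for $i=1$ and $i=0$ would satisfy $d_n=m+kd_{n+1}$, that is,
\[(k-1)d_n+m=k\bigl((k-1)d_{n+1}+m\bigr).\]
Then $(k-1)d_0+m$ would be divisible by every power of $k$, and hence zero. But $k-1$ does not divide $m$.

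Let $\Phi(u)$ be the value of $i$ for which \eqref{abelian} is solvable, if there is one, and put $\Phi(u)=0$ in all other cases. Since $E$ is not small, there is $h\colon\omega_1\to\{0,1\}$ such that every $u\colon\omega_1\to\ZZ$ satisfies $\Phi(u|_\delta)=h(\delta)$ for some $\delta\in E$.

The sequence $b'_\alpha=b_\alpha^{1-h(\alpha)}$ is null, so $\Sigma(E,b',y^k)$ has a solution $a_\alpha,y_{\delta,n}$ in $G$. Put $u(\alpha)=\psi(a_\alpha)$. For each $\delta\in E$, the integers $\psi(y_{\delta,n})$ solve \eqref{abelian} with $i=1-h(\delta)$. So $\Phi(u|_\delta)\neq h(\delta)$ for all $\delta\in E$, a contradiction.
\end{proof}

We can now give the analogue of Dudley's theorem. It requires no assumption on the size of $G$.

\begin{Thm}\label{continuity}
Assume the continuum hypothesis. Let $G$ be the Ellis group of a compact semigroup of maps, and let $\p$ be a homomorphism from $G$ to a free or free abelian group. Then $\p$ is trivial on $G_D$ for some countable $D\subseteq\Omega$. In particular, every free or free abelian quotient of $G$ has rank at most $\cont$.
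\end{Thm}
\begin{proof}
We have $2^{\aleph_0}<2^{\aleph_1}$ and $|\Omega|\leq\aleph_1$. Write $\Omega$ as the union of a non-decreasing chain of countable sets $D_\alpha$, for $\alpha<\omega_1$.

Suppose first that the target is free abelian. If $\p$ were non-trivial on every $G_{D_\alpha}$, we could choose $b_\alpha\in G_{D_\alpha}$ outside its kernel. This sequence is null, contrary to Proposition~\ref{sequential}.

Now suppose that the target is free. For countable $D$, the group $\p(G_D)$ is free, so its abelianization is free abelian. Applying the first case to the Ellis group $G_D$ of $T_D$, we find a countable $D'\supseteq D$ with
\[\p(G_{D'})\subseteq[\p(G_D),\p(G_D)].\]
Start from the empty set, repeat this step $\omega$ times, and let $D$ be the union of the sets obtained. Then $\p(G_D)$ lies in every term of the derived series of a free group, and so is trivial. The last statement follows from \eqref{index}.
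\end{proof}

Thus, under the continuum hypothesis, the maximal subgroup of the minimal ideal of $\beta\NN$ has free subgroups of rank $2^{\cont}$ but no free quotient of rank greater than $\cont$.

We do not know whether Theorem~\ref{continuity} can be proved in ZFC. We also leave open whether Theorem~\ref{intro} holds for uncountable discrete groups, to which the proof of Lemma~\ref{basic}(2) does not apply.

\end{document}
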